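\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,bm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathscr A}}
\newcommand{\cB}{{\mathscr B}}
\newcommand{\cE}{{\mathscr E}}
\newcommand{\cF}{{\mathscr F}}
\newcommand{\cG}{{\mathscr G}}
\newcommand{\cH}{{\mathscr H}}
\newcommand{\cK}{{\mathscr K}}
\newcommand{\cN}{{\mathscr N}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\cP}{{\mathscr P}}
\newcommand{\cQ}{{\mathscr Q}}
\newcommand{\cU}{{\mathscr U}}
\newcommand{\cV}{{\mathscr V}}
\newcommand{\cW}{{\mathscr W}}
\newcommand{\cZ}{{\mathscr Z}}
\newcommand{\gotg}{\mathfrak{g}}
\newcommand{\bmu}{{\bm\mu}}
\newcommand{\wa}{\overline{\mathbf w}_a}
\newcommand{\la}{\langle}
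\newcommand{\ra}{\rangle}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\divisore}{div}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\begin{document}
\title[Moduli of projective bundles on HK manifolds of Type $K3^{[2]}$]
{A short proof of O'Grady's theorem on moduli of projective bundles on HK manifolds of Type $K3^{[2]}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
O'Grady proved that certain moduli spaces of stable $\PP^{8a^3-1}$-bundles on a hyperk\"ahler (HK) manifold $X$ of Type $K3^{[2]}$ have a component whose normalization is bimeromorphic to a HK manifold of Type $K3^{[a^2+1]}$, rationally Hodge isometric to $X$. We give a short proof. We write down the entire universal family on $S^{[2]}$ as one relative $\Ext^1$ bundle, check stability for its general member only, and deform $X$, the parameter space and the family together. No Brill--Noether stratification, semistable reduction or limit of graphs is needed. The proof also shows that the component is smooth and HK for every $X$, and that every HK manifold of Type $K3^{[a^2+1]}$ is isomorphic to such a component.
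\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Main results}
A holomorphic $\PP^{r-1}$-bundle $\cP$ on a complex manifold $X$ has an adjoint vector bundle $\gotg(\cP)$ and characteristic classes
\[
\eta_r(\cP)\in H^2(X;\ZZ/r\ZZ),\qquad \Delta(\cP):=c_2(\gotg(\cP)).
\]
If $\cP=\PP(V)$ for a vector bundle $V$, then $\gotg(\cP)$ is the bundle of traceless endomorphisms of $V$, $\eta_r(\cP)=[-c_1(V)]$ (see \cite[Sect.~2]{HS}), and $\Delta(\cP)=\ch_1(V)^2-2r\ch_2(V)$.

Fix a positive integer $a$. Let $X$ be a HK manifold of Type $K3^{[2]}$, with Beauville--Bogomolov--Fujiki (BBF) form $q_X$, and let $\gamma\in H^2(X;\ZZ)$ satisfy
\begin{equation}\label{eq:gamma}
\divisore(\gamma)=1,\qquad q_X(\gamma)\equiv 2a^2-2 \pmod{4a}.
\end{equation}
Put
\begin{equation}\label{eq:wa}
\wa:=\Bigl(8a^3,\ [4a^2\gamma],\ \frac{16a^6}{3}c_2(X)\Bigr).
\end{equation}
For a K\"ahler class $\omega$, let $M_{\wa}(X,\omega)$ be the analytic moduli space of $\omega$ slope stable projective bundles with $(r,\eta_r,\Delta)=\wa$. By a \emph{wall} we mean a hyperplane $\xi^{\bot}\subset H^{1,1}_{\RR}(X)$, where
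\begin{equation}\label{eq:wall}
\xi\in H^{1,1}_{\ZZ}(X),\qquad -2^{10}\cdot 5\cdot a^{12}\le q_X(\xi)<0.
\end{equation}

\begin{thm}\label{thm:main}
Let $X$ and $\gamma$ be as above, and let $\omega$ be a K\"ahler class on $X$ lying on no wall.
\begin{enumerate}
\item $M_{\wa}(X,\omega)$ has a connected component $M$ which is smooth and is a HK manifold of Type $K3^{[a^2+1]}$.
\item Let $\cP$ be the universal bundle on $X\times M$. Use $q_X$ to regard the K\"unneth component $\Delta(\cP)^{2,2}\in H^2(X)\otimes H^2(M)$ as a linear map. Then
\[
\frac{1}{32a^4}\,\Delta(\cP)^{2,2}\colon H^2(X;\QQ)\lra H^2(M;\QQ)
\]
is a Hodge isometry.
\end{enumerate}
\end{thm}

\begin{rmk}
This contains the three items of O'Grady's main theorem \cite[Thm.~1.1]{OG26}. There the conclusions concern the normalization of an irreducible component, which is proved to be K\"ahler when $\Pic(X)=0$ or $\omega$ is ample. The hypothesis there is stronger, with $2^{16}\cdot5\cdot a^{18}$ in place of the constant in~\eqref{eq:wall}.
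\end{rmk}

\begin{rmk}\label{rmk:misprint}
In \cite{OG26} the last entry of $\wa$ is printed as $\frac{4a^6}{3}c_2(X)$. This is a misprint: the bundles studied there have discriminant $\frac{16a^6}{3}c_2(X)$, by \cite[Prop.~2.7]{OG24} with ranks $2a$ and $2a^2$, or by Proposition~\ref{prp:chern} below. With the printed value the moduli space would be empty for odd $a$. Indeed, a $\PP^{8a^3-1}$-bundle with $\eta_r=[4a^2\gamma]$ is topologically $\PP(V)$ with $4a^2\mid c_1(V)$, so $16a^3$ divides its discriminant. But $\int_X\frac{4a^6}{3}c_2(X)\alpha\beta=40a^6$ when $q_X(\alpha,\beta)=1$.
\end{rmk}

The other two results of the introduction of \cite{OG26} follow with little extra work. The first is obtained there up to normalization and, for non-projective $W$ with $\Pic(W)\ne0$, up to bimeromorphic equivalence.

\begin{thm}\label{thm:converse}
Every HK manifold $W$ of Type $K3^{[a^2+1]}$ is isomorphic to a component $M$ as in Theorem~\ref{thm:main}, for some $X,\gamma,\omega$. If $W$ is projective, one can take $X$ projective and $\omega$ the class of an ample line bundle.
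\end{thm}

\begin{thm}\label{thm:algebraic}
Let $W_1,W_2$ be projective HK manifolds of Types $K3^{[a_1^2+1]}$ and $K3^{[a_2^2+1]}$. Every Hodge isometry $H^2(W_1;\QQ)\to H^2(W_2;\QQ)$, viewed in $H^{4a_1^2+2}(W_1;\QQ)\otimes H^2(W_2;\QQ)$, is the class of an algebraic cycle with rational coefficients.
\end{thm}

\subsection{Background and motivation}
Let $E$ be a spherical bundle of rank $2a$ on a $K3$ surface $S$, and let $M_0$ be the moduli space of stable sheaves $F$ with Mukai vector $v=a\,v(E)-(0,0,1)$. In \cite{OG24} O'Grady introduced the sheaf $\cG(E,F)$ on $S^{[2]}$ which corresponds to $E\boxtimes F\oplus F\boxtimes E$ under the McKay correspondence. It is stable for general $F$, but unstable along a divisor of $M_0$. Sections~3--5 of \cite{OG26} repair this. The divisor is stratified and blown up, the family undergoes a sequence of elementary modifications, and the new sheaves are shown to be locally free and stable, stratum by stratum. The moduli space is then moved along twistor lines and compared with a family of HK manifolds by taking limits of graphs. We keep O'Grady's choice of $E$ and $M_0$, and his bundles for general $F$ (up to duality). We replace the steps just described, and we use no result of \cite{OG26}.

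Our construction imitates the functor $D^b(S)\to D^b(S^{[2]})$ defined by the universal ideal sheaf, which is what one gets on replacing $E$ by $\cO_S$. For that functor the formula of Proposition~\ref{prp:ext} is due to Addington \cite{Add}. It was used to produce stable bundles and smooth components of moduli spaces in \cite{RZ,Ree}; see also \cite{KRZ}. Relative $\Ext^1$ sheaves on products of moduli spaces were studied as hyperholomorphic sheaves by Markman \cite{Mar20}. Deforming a bundle on a product along diagonal twistor lines is the method of Buskin \cite{Bus} and Markman \cite{Mar24}, based on Verbitsky's theory \cite{VerH}. Closest to our last section is the work of Bignami, Buelli, Mac\'ias Tarr\'io, Vacca and Zuliani \cite{BBMVZ}. They use the connection on Markman's bundle over a product of two manifolds of Type $K3^{[n]}$ to prove that its restrictions to the slices are stable, and so identify one factor with a moduli space of bundles on the other.

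\subsection{Outline of the proofs}
There are two main steps.

First, to each $[Z]\in S^{[2]}$ we attach a subsheaf $K_Z\subset E^{\oplus 4a^2}$ of colength $4a$. Its Mukai vector is $4a\cdot v$, and a count of matrix entries shows that it is Gieseker stable. So there are no non-zero maps in either direction between $K_Z$ and any $[F]\in M_0$, and the spaces $\Ext^1(F,K_Z)$ form a vector bundle $\cV$ on the whole of $S^{[2]}\times M_0$. The McKay correspondence shows that $F\mapsto\cV_F$ preserves the dimensions of $\Hom$ and $\Ext^1$. Grothendieck--Riemann--Roch (GRR) computes the discriminant of $\cV$ and produces an isometry $\varphi\colon H^2(S^{[2]})\to H^2(M_0)$.

Second, consider the K\"ahler classes $\omega+t\varphi(\omega)$ on the product. The quaternionic structure does not depend on $t$, and the discriminant of $\cV$ is invariant under it. For $t\gg0$, stability of the \emph{general} $\cV_F$ implies stability of $\cV$. Thus $\PP(\cV)$ has a hyperholomorphic connection. Restricting it, we see that \emph{every} $\cV_F$ is polystable, hence stable because it is simple. The same connection carries the whole picture along twistor lines. The parameter space moves in its own twistor family, so it remains HK.

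\subsection{Organization of the paper}
Section~\ref{sec:stab} recalls slope stability and its dependence on $\omega$. Section~\ref{sec:k3} treats the sheaves $F$ and $K_Z$. The bundle $\cV$ is studied in Section~\ref{sec:family}, and its discriminant in Section~\ref{sec:chern}. Section~\ref{sec:proofs} contains the second step and the proofs of the theorems.

\subsection{Notation}
From now on $r=8a^3$. HK means compact irreducible hyperk\"ahler, and $q$ denotes the BBF form of any HK manifold. We write $q_M^{\vee}\in H^4(M;\QQ)$ for the image under cup product of the form dual to $q_M$. Dimensions of $\Hom$ and $\Ext$ are denoted by $\hom$ and $\ext$. A subsheaf of a torsion-free sheaf is \emph{proper} if it has positive and strictly smaller rank. On a manifold $X$ of Type $K3^{[2]}$ we have
\begin{equation}\label{eq:fujiki}
\int_X\alpha^2\beta^2=q(\alpha)q(\beta)+2q(\alpha,\beta)^2,\qquad \int_Xc_2(X)\alpha^2=30\,q(\alpha).
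\end{equation}

\section{Slope stability of projective bundles}\label{sec:stab}
\subsection{Recap}
Let $Y$ be a simply connected compact K\"ahler manifold of dimension $N$, with K\"ahler form $\Omega$. Write a projective bundle on $Y$ as $\cP=\PP(\cE)$, with $\cE$ a twisted vector bundle. For a twisted subsheaf $\cA\subset\cE$ let
\[
\lambda(\cA):=c_1(\cE^{\vee}\otimes\cA)\in H^{1,1}_{\ZZ}(Y).
\]
Then $\cP$ is \emph{$\Omega$ (slope) stable} if $\int_Y\lambda(\cA)\Omega^{N-1}<0$ for all proper $\cA$. If $Y$ is HK, Fujiki's formula turns this inequality into $q(\lambda(\cA),\Omega)<0$. We use the following standard facts.
\begin{enumerate}
\item[(S1)] The degrees of the subsheaves of a vector bundle are bounded above in terms of the curvature of any Hermitian metric \cite[Ch.~V]{Kob}. In particular the bound is uniform in a compact family of bundles.
\item[(S2)] $\cP$ is stable if and only if $H^0(\gotg(\cP))=0$ and $\cP$ has a Hermite--Einstein (HE) connection, that is, a $\mathrm{PU}(r)$-connection compatible with the holomorphic structure whose curvature $\Theta$ satisfies $\Lambda_{\Omega}\Theta=0$. This connection is unique, and $\cE^{\vee}\otimes\cE$ is then polystable \cite{AB}.
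\item[(S3)] A slope semistable torsion-free sheaf $\cA$ satisfies Bogomolov's inequality $2\rk(\cA)\int_Y\ch_2(\cA)\Omega^{N-2}\le\int_Yc_1(\cA)^2\Omega^{N-2}$ \cite{BaS}.
\item[(S4)] A stable $\cP$ has no non-trivial automorphisms, because $\cE$ is simple and $\Pic(Y)$ is torsion-free. The moduli space of stable projective bundles is Hausdorff and carries a universal bundle. Near $[\cP]$ it is the Kuranishi space of $\cP$, with Zariski tangent space $H^1(\gotg(\cP))$; see for example \cite{BiS}.
\end{enumerate}

\subsection{Variation of slope stability}
The next result serves only to reduce Theorem~\ref{thm:main} to a very general $\omega$. The argument is O'Grady's, see \cite[Sect.~3]{OG22} and \cite[Sect.~2]{OG26}.

\begin{prp}\label{prp:chamber}
Let $X$ be of Type $K3^{[2]}$, and let $\cU$ be a convex open subset of the K\"ahler cone which meets no wall. Let $\cP=\PP(\cE)$ be a $\PP^{r-1}$-bundle with $\Delta(\cP)=\frac{16a^6}{3}c_2(X)$. If $\cP$ is stable for some $\omega_0\in\cU$, it is stable for every class in $\cU$.
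\end{prp}

\begin{proof}
The bundle $\cH=\cE^{\vee}\otimes\cE$ is $\omega_0$ semistable. Suppose that it is not semistable for some $\omega_1\in\cU$. Let $\Sigma\neq\emptyset$ be the set of first Chern classes $\xi$ of saturated subsheaves of $\cH$ such that $q(\xi,\omega_1)>0$. Write $\omega_1$ as a sum of K\"ahler classes $\kappa_i$ forming a basis of $H^{1,1}_{\RR}(X)$. For $\xi\in\Sigma$ the numbers $q(\xi,\kappa_i)$ are bounded above by (S1) and have positive sum. So they are bounded, and $\Sigma$ is finite.

Let $\omega$ be the first point of the segment from $\omega_0$ to $\omega_1$ which is orthogonal to some $\xi=c_1(\cA)\in\Sigma$. Then $q(\xi)<0$, and $\cH$, $\cA$, $\cH/\cA$ are all $\omega$ semistable of degree $0$. By (S3) and~\eqref{eq:fujiki},
\[
-160a^6=\frac{1}{q(\omega)}\int_X\ch_2(\cH)\omega^2\le\Bigl(\frac1{2\rk\cA}+\frac1{2\rk(\cH/\cA)}\Bigr)q(\xi)\le\frac{2q(\xi)}{r^2}.
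\]
Hence $\xi^{\bot}$ is a wall, a contradiction. Thus $\cH$ is semistable throughout $\cU$.

If $\cA\subset\cE$ is proper then $\cE^{\vee}\otimes\cA\subset\cH$, so the linear function $q(\lambda(\cA),-)$ is non-positive on the open set $\cU$. It is non-zero at $\omega_0$, hence negative on $\cU$.
\end{proof}

\section{Two families of sheaves on a $K3$ surface}\label{sec:k3}
\subsection{Set up}\label{subsec:setup}
Let $S$ be a $K3$ surface with $\Pic(S)=\ZZ h$, where $h$ is ample and $h^2=8a-2$. In the Mukai lattice, with pairing $\la x,y\ra=-\int_Sx^{\vee}y$, put
\[
p=(0,0,1),\qquad v_1=(2a,h,2),\qquad v=av_1-p=(2a^2,ah,2a-1).
\]
Then $v_1^2=-2$, $\la v,v_1\ra=0$ and $v^2=2a^2$. The rank and Euler characteristic of $v$ are coprime. The classical theory of sheaves on $K3$ surfaces gives the following; see \cite[Sects.~4.6, 6.1, 8.1]{HL} and \cite{OG97,Yos01}.
\begin{enumerate}
\item[(K1)] There is a slope stable vector bundle $E$ with $v(E)=v_1$, and $\Ext^1(E,E)=0$.
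\item[(K2)] The moduli space $M_0$ of Gieseker stable sheaves with Mukai vector $v$ is a projective HK manifold of Type $K3^{[a^2+1]}$. There is a universal sheaf $\cF$ on $S\times M_0$. Put $v(\cF)=\ch(\cF)\sqrt{\mathrm{td}_S}$. Mukai's map $\theta\colon v^{\bot}\to H^2(M_0)$, sending $x$ to the degree $2$ part of $-\la x,v(\cF)\ra$, is a Hodge isometry.
\item[(K3)] For $n\gg0$, the determinant line bundle on $M_0$ attached to the class $-\rk(F)[\cO_S(n)]+\chi(F(n))[\CC_{\mathrm{pt}}]$, where $[F]\in M_0$, is ample \cite[Thm.~8.1.11]{HL}. In other words, $\theta(x)$ is ample for the element $x\in v^{\bot}_{\QQ}$ of the form $(-1,nh,*)$.
\end{enumerate}

A torsion-free sheaf with the slope of $E$ has Mukai vector $uv_1-lp$ for integers $u>0$ and $l$. We say that it has \emph{type} $(u,l)$. Its reduced Hilbert polynomial is that of $E$ minus a fixed positive multiple of $l/u$. A sheaf $[F]\in M_0$ has type $(a,1)$, so
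\begin{equation}\label{eq:sub}
\text{every subsheaf of $F$ of type $(u,l)$ has $l\ge1$.}
\end{equation}
In particular $\Hom(E,F)=0$. Since $\chi(F,E)=0$, it follows that $\Ext^2(F,E)=0$ and $\ext^1(F,E)=\hom(F,E)$.

\subsection{The general point of $M_0$}
The following is known (compare \cite{Yos99} and \cite[Sect.~3]{OG26}). We give a direct proof.

\begin{lmm}\label{lmm:general}
A general $[F]\in M_0$ is a slope stable vector bundle with $\Ext^{*}(F,E)=0$.
\end{lmm}

\begin{proof}
Take $F$ in the open set where $k=\hom(F,E)$ is minimal. Suppose that $f\colon F\to E$ is non-zero. Since $k$ is constant near $[F]$ and $M_0$ is smooth, $f$ extends to every first order deformation of $F$. That is, $f_{*}\colon\Ext^1(F,F)\to\Ext^1(F,E)$ vanishes. Complete $f$ to a triangle $C\to F\to E$. Applying $\Hom(F,-)$ and $\Hom(-,E)$ gives
\[
\hom(C,F)=\ext^2(F,C)=k+1,\qquad\hom(C,E)=k-1.
\]
Hence $\hom(C,C)\ge2$. On the other hand, by slope stability of $E$ the cokernel of $f$ has finite length $c$. If $a=1$, then $C$ is a shift of the structure sheaf of a point. If $a>1$, then $\ker f$ has type $(a-1,1-c)$. By~\eqref{eq:sub} we get $c=0$, and by~\eqref{eq:sub} again $C=\ker f$ is Gieseker stable. In both cases $C$ is simple, a contradiction. So $k=0$.

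Let $F'$ be a slope stable torsion-free quotient of $F$ of the same slope, and let $(u,l)$ be the type of its double dual $F''$. If $F$ is not a slope stable vector bundle, then $l\le0$ by~\eqref{eq:sub}, so $\chi(F'',E)=2u-2al>0$. Then there is a non-zero map in one direction between the slope stable bundles $F''$ and $E$. It must be an isomorphism, and this contradicts $k=0$.
\end{proof}

\subsection{The sheaves $K_Z$}
Let $X_0=S^{[2]}$. Let $\tau=(\tau_1,\tau_2)\colon\cZ\to S^2$ be the blow up of the diagonal, with exceptional divisor $e$. Let $\iota$ be the involution exchanging the factors, on $S^2$ or on $\cZ$, and let $\rho\colon\cZ\to X_0$ be the quotient map. Then $i=(\tau_1,\rho)$ embeds $\cZ$ in $S\times X_0$ as the universal subscheme. Recall that $H^2(X_0;\ZZ)$ is the orthogonal sum $\bmu(H^2(S;\ZZ))\oplus\ZZ\delta$, where
\[
\rho^{*}\bmu(\beta)=\tau_1^{*}\beta+\tau_2^{*}\beta,\quad\rho^{*}\delta=e,\quad q(\bmu(\beta))=\beta^2,\quad q(\delta)=-2.
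\]
Put
\[
\cW:=\bigl(\rho_{*}\tau^{*}(E^{\vee}\boxtimes E^{\vee})\bigr)^{\iota},\qquad\cQ:=i_{*}\tau_2^{*}E^{\vee}.
\]
Thus $\cW$ is the vector bundle $E^{\vee}[2]^{+}$ of \cite{OG22}, of rank $4a^2$, and $\cQ$ is an $X_0$-flat family of sheaves of length $4a$. The natural map $\rho^{*}\cW\to\tau_1^{*}E^{\vee}\otimes\tau_2^{*}E^{\vee}$ defines a morphism on $S\times X_0$:
\[
\epsilon\colon E\boxtimes\cW\lra\cQ.
\]

\begin{prp}\label{prp:K}
The map $\epsilon$ is surjective. Its kernel $\cK$ is an $X_0$-flat family of Gieseker stable sheaves $K_Z$ with Mukai vector $4a\cdot v$.
\end{prp}

\begin{proof}
Fix $[Z]\in X_0$ and identify $Z$ with the fibre of $\rho$ over $[Z]$. Then $\iota$ acts on the two-dimensional algebra $\cO_Z$, with invariants $\CC$. Let $b_1,\dots,b_{2a}$ be an $\cO_Z$-basis of $Q=\tau_2^{*}E^{\vee}|_Z$. The fibre $W$ of $\cW$ at $[Z]$ consists of the tensors $\sum w_{ij}\,\iota^{*}b_i\otimes b_j$ with
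\[
w_{ij}\in\cO_Z,\qquad w_{ji}=\iota(w_{ij}).
\]
For a subspace $U\subset W$, the image $R$ of $E\otimes U\to Q$ is the submodule generated by the rows of the matrices in $U$. We claim that
\begin{equation}\label{eq:count}
\dim U\le a\dim R,\quad\text{with equality only if $U=0$ or $U=W$.}
\end{equation}
Since $\cO_Z$ is a quotient of $\CC[z]$, we may choose the basis so that $R=\bigoplus I_jb_j$, for ideals $I_j$ of dimensions $l_j\in\{0,1,2\}$. A matrix in $U$ is determined by its entries $w_{ij}\in I_j\cap\iota(I_i)$ for $i<j$ and $w_{jj}\in I_j\cap\CC$. Therefore
\[
\dim U\le\sum_{i<j}\min(l_i,l_j)+\sum_j\Bigl\lfloor\frac{l_j}2\Bigr\rfloor\le\sum_{i<j}\frac{l_i+l_j}2+\sum_j\frac{l_j}2=a\dim R.
\]
Equality forces the $l_j$ to be all $0$ or all $2$, and then $\dim U$ is $0$ or $4a^2$. This proves~\eqref{eq:count}.

Taking $U=W$ gives $R=Q$. So $\epsilon$ is surjective, $\cK$ is flat, and $K_Z=\ker(E\otimes W\to Q)$ is slope semistable of type $(4a^2,4a)$. Let $\cA\subset K_Z$ be a proper subsheaf of the same slope, of type $(u,l)$. Since $E$ is slope stable, the saturation of $\cA$ in $E\otimes W$ is $E\otimes U$, where $0\ne U\neq W$ and $\dim U=u$. By~\eqref{eq:count} we have $l\ge\dim R>u/a$. Hence $K_Z$ is Gieseker stable.
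\end{proof}

\section{A family of vector bundles on $S^{[2]}$}\label{sec:family}
\subsection{The construction}
Let $[Z]\in X_0$ and $[F]\in M_0$. The sheaves $F$ and $K_Z$ are Gieseker stable, with the same reduced Hilbert polynomial and different ranks. Hence $\Hom(F,K_Z)$ and $\Ext^2(F,K_Z)=\Hom(K_Z,F)^{\vee}$ vanish. Let $\pi\colon S\times X_0\times M_0\to X_0\times M_0$ be the projection, and pull back $\cF$ and $\cK$ to the triple product. By cohomology and base change,
\[
\cV:=R\pi_{*}R\mathcal{H}om(\cF,\cK)[1]
\]
is a vector bundle on $X_0\times M_0$, with fibres $\Ext^1(F,K_Z)$ and rank $\la v,4av\ra=r$. Let $\cV_F$ be its restriction to $X_0\times\{[F]\}$. The sequence $0\to\cK\to E\boxtimes\cW\to\cQ\to0$ gives an exact triangle on $X_0$:
\begin{equation}\label{eq:triangle}
U_F\otimes\cW\overset{\epsilon_F}{\lra}\cG_F\lra\cV_F .
\end{equation}
Here $U_F:=\Ext^{*}(F,E)$ is a graded vector space, $F^{\vee}$ is the derived dual, and
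\[
\cG_F:=\rho_{*}L\tau^{*}(F^{\vee}\boxtimes E^{\vee}).
\]

\subsection{Cohomology computations}
\begin{prp}\label{prp:ext}
For all $[F],[F']\in M_0$ and all $n$,
\[
\ext^n(\cV_F,\cV_{F'})=\ext^n(F',F)+\ext^{n-2}(F',F).
\]
In particular the bundles $\cV_F$ are simple and pairwise non-isomorphic, and $\ext^1(\cV_F,\cV_F)=\dim M_0$.
\end{prp}

\begin{proof}
The functor $(\rho_{*}L\tau^{*}(-))^{\iota}$ is an equivalence from the $\iota$-equivariant bounded derived category of $S^2$ to $D^b(X_0)$; see \cite{BKR} and, for this form, \cite[Sect.~2]{Krug}. It sends $E^{\vee}\boxtimes E^{\vee}$ to $\cW$, and $F^{\vee}\boxtimes E^{\vee}\oplus E^{\vee}\boxtimes F^{\vee}$ to $\cG_F$. Let $A=\Ext^{*}(E,E)=\CC\oplus\CC\zeta$, with $\deg\zeta=2$. The K\"unneth formula and Serre duality give
\begin{align*}
\Ext^{*}(\cW,\cW)&=\la1\otimes1,\ \zeta\otimes1+1\otimes\zeta,\ \zeta\otimes\zeta\ra\subset A\otimes A,\\
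\Ext^{*}(\cW,\cG_F)&=U_F\otimes A,\\
\Ext^{*}(\cG_F,\cW)&=U_F^{\vee}[-2]\otimes A,\\
\Ext^{*}(\cG_F,\cG_{F'})&=\bigl(\Ext^{*}(F',F)\otimes A\bigr)\oplus\bigl(U_F^{\vee}[-2]\otimes U_{F'}\bigr).
\end{align*}
By construction, the component of $\epsilon_F$ at $f\in U_F$ is the inclusion $\cW\subset\rho_{*}\tau^{*}(E^{\vee}\boxtimes E^{\vee})$ followed by the map induced by $f^{\vee}\boxtimes1$. This is the element $f\otimes1\in U_F\otimes A$. Therefore the image of the composition map
\[
(\epsilon_F)_{*}\colon\Ext^{*}(\cW,U_F\otimes\cW)\lra\Ext^{*}(\cW,\cG_F)
\]
contains $f\otimes1$ and $\zeta f\otimes1+f\otimes\zeta$ for every $f$, so this map is surjective. Its Serre dual $\epsilon_F^{*}\colon\Ext^{*}(\cG_F,\cW)\to\Ext^{*}(U_F\otimes\cW,\cW)$ is injective.

Since $\cV_F$ and $\cV_{F'}$ are the cones of $\epsilon_F$ and $\epsilon_{F'}$, there is a spectral sequence converging to $\Ext^{*}(\cV_F,\cV_{F'})$ whose first page is the following complex, in columns $-1,0,1$:
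\[
\Ext^{*}(\cG_F,U_{F'}\otimes\cW)\lra
\begin{matrix}\Ext^{*}(U_F\otimes\cW,U_{F'}\otimes\cW)\\ \oplus\\ \Ext^{*}(\cG_F,\cG_{F'})\end{matrix}
\lra\Ext^{*}(U_F\otimes\cW,\cG_{F'}).
\]
We have just shown that the first arrow is injective and the second is surjective. So $\Ext^{*}(\cV_F,\cV_{F'})$ is the middle cohomology. Let $P(z)$ and $T(z)$ be the Poincar\'e polynomials of $\Ext^{*}(F',F)$ and $U_F^{\vee}\otimes U_{F'}$. That of the middle cohomology is
\[
(1+z^2+z^4)T+\bigl((1+z^2)P+z^2T\bigr)-(z^2+z^4)T-(1+z^2)T=(1+z^2)P.\qedhere
\]
\end{proof}

\subsection{Stability of the general member}
This is the only stability statement on $S^{[2]}$ that we check by hand. The argument is the one used for $\cG(E,F)$ in \cite[Subsect.~4.2]{OG26}; see also \cite{Sta}.

\begin{lmm}\label{lmm:fibre}
If $[F]\in M_0$ is general, then $q(\lambda(\cA),\bmu(h))\le-1$ for every proper subsheaf $\cA\subset\cV_F$.
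\end{lmm}

\begin{proof}
Let $F$ be as in Lemma~\ref{lmm:general}. Then $\cV_F=\rho_{*}\tau^{*}\cB$, where $\cB=F^{\vee}\boxtimes E^{\vee}$. Let $H$ be the sum of the two pull-backs of $h$ to $S^2$. The bundle $\cB$ is simple and carries the product HE metric, so it is $H$ slope stable. The bundle $\iota^{*}\cB$ has the same slope and is not isomorphic to $\cB$. Thus $\cB$ and $\iota^{*}\cB$ are the only saturated proper subsheaves of $\cB\oplus\iota^{*}\cB$ which do not have smaller slope, and neither is $\iota$-invariant.

Away from $e$ we have $\rho^{*}\cV_F=\cB\oplus\iota^{*}\cB$. So $\rho^{*}\cA$ determines an $\iota$-invariant proper subsheaf of $\cB\oplus\iota^{*}\cB$, which must have smaller slope. As $\rho^{*}\bmu(h)=\tau^{*}H$ and $e\cdot\tau^{*}H^3=0$, this gives $\int_{X_0}\lambda(\cA)\bmu(h)^3<0$. Hence the integer $q(\lambda(\cA),\bmu(h))$ is negative.
\end{proof}

\begin{rmk}
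For general $F$ we have $\cV_F^{\vee}\cong\cG(E,F)\otimes\cO(\delta)$. Once all the $\cV_F$ are known to be stable (Section~\ref{sec:proofs}), their duals therefore make up O'Grady's component for our surface $S$. By Proposition~\ref{prp:ext} this component is smooth for all $a$, contrary to the expectation in \cite[Rmk.~5.3]{OG26}.
\end{rmk}

\section{The Donaldson--Mukai map}\label{sec:chern}
\subsection{Statement of the result}
Define $\psi\colon v^{\bot}_{\QQ}\to H^2(X_0;\QQ)$ by
\[
\psi(x_0,x_1,x_2)=\bmu\Bigl(x_1-\frac{x_0}{2a}h\Bigr)+\frac{x_0}{2a}\delta.
\]
The space $v^{\bot}_{\QQ}$ is the orthogonal sum of $\QQ v_1$ and the space of vectors $(0,\beta,\beta\cdot h/2a)$. The map $\psi$ sends $v_1$ to $\delta$ and the latter vector to $\bmu(\beta)$, so it is an isometry. Hence so is
\[
\varphi:=\theta\circ\psi^{-1}\colon H^2(X_0;\QQ)\lra H^2(M_0;\QQ).
\]
Since $2a\,\psi(-1,nh,*)=(2an+1)\bmu(h)-\delta$, fact (K3) and convexity of the K\"ahler cone show that
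\begin{equation}\label{eq:kahler}
\varphi(\bmu(h)-s\delta)\ \text{is a K\"ahler class for all small real $s>0$.}
\end{equation}
We use $q$ to view $\varphi$ as an element of $H^2(X_0;\QQ)\otimes H^2(M_0;\QQ)$.

\begin{prp}\label{prp:chern}
We have $c_1(\cV_F)=-4a^2(\bmu(h)+a\delta)$ and
\[
\Delta(\PP(\cV))=\frac{16a^6}{3}c_2(X_0)+32a^4\bigl(\varphi+c_2(M_0)-q_{M_0}^{\vee}\bigr).
\]
\end{prp}

The map $\varphi$ agrees with the one found in \cite[Sect.~6]{OG26}.

\subsection{Proof of Proposition~\ref{prp:chern}}
\subsubsection*{The restriction to $X_0$}
This part is the computation of \cite[Prop.~2.7]{OG24}. As $\chi(F,E)=0$, the triangle~\eqref{eq:triangle} gives $\ch(\cV_F)=\ch(\rho_{*}\cN)$, where $\cN=\tau^{*}(F^{\vee}\boxtimes E^{\vee})$ and we may take $F$ locally free. In $K$-theory $\rho^{*}\rho_{*}\cN=\cN+\iota^{*}\cN(-e)$. Moreover
\begin{align*}
\ch(E^{\vee})&=2a\exp(-h/2a)\bigl(1-p+p/4a^2\bigr),\\
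\ch(F^{\vee})&=2a^2\exp(-h/2a)\bigl(1-p-p/4a^2\bigr).
\end{align*}
Writing $p_j=\tau_j^{*}p$, we get in degrees at most $4$
\[
\rho^{*}\ch(\cV_F)=r\exp\Bigl(-\frac{\rho^{*}\bmu(h)}{2a}-\frac e2\Bigr)\Bigl(1-p_1-p_2+\frac{e^2}8\Bigr).
\]
The subsheaves $\tau^{*}\Omega^1_{S^2}$ and $\rho^{*}\Omega^1_{X_0}$ of $\Omega^1_{\cZ}$ have cokernels $\cO_e(2e)$ and $\cO_e(-e)$, whence $\rho^{*}c_2(X_0)=24(p_1+p_2)-3e^2$. So the last factor is $1-\rho^{*}c_2(X_0)/24$. This gives the formula for $c_1(\cV_F)$, and $\Delta(\PP(\cV_F))=\frac{r^2}{12}c_2(X_0)=\frac{16a^6}{3}c_2(X_0)$.

\subsubsection*{The other two components}
Expand
\[
v(\cF)=v+f_1+f_2+\cdots,\qquad v(\cK)=4av+k_1+k_2+\cdots,
\]
with $f_j\in H^{*}(S)\otimes H^{2j}(M_0)$ and $k_j\in H^{*}(S)\otimes H^{2j}(X_0)$. By GRR,
\[
\ch(\cV)=\la v-f_1+f_2-\cdots,\ 4av+k_1+k_2+\cdots\ra .
\]
Multiply $v(\cF)$ and $v(\cK)$ by exponentials of classes in $H^2(M_0;\QQ)$ and $H^2(X_0;\QQ)$, so that $\la v,f_1\ra=\la v,k_1\ra=0$. This changes neither the discriminant nor the pairings of $f_1,k_1$ with $v^{\bot}$. The degree $2$ term above now vanishes, and so
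\begin{equation}\label{eq:delta}
\Delta(\PP(\cV))=-16a^3\bigl(\la v,k_2\ra-\la f_1,k_1\ra+4a\la v,f_2\ra\bigr).
\end{equation}
The three terms are the three K\"unneth components, and the first was computed above.

Let $x=(x_0,x_1,x_2)\in v^{\bot}$. By definition $\la x,f_1\ra=-\theta(x)$. From $[\cK]=[E\boxtimes\cW]-[\cQ]$ and GRR for $\rho$, whose relative Todd class is $1-e/2+\cdots$, we get
\[
\la x,k_1\ra=\la x,v_1\ra c_1(\cW)-2a\bmu(x_1)-x_0\bmu(h)-2ax_0\delta.
\]
The cokernel of $\rho^{*}\cW\to\tau^{*}(E^{\vee}\boxtimes E^{\vee})$ is the pull-back of $\bigwedge^2E^{\vee}$ to $e$, so $c_1(\cW)=-2a\bmu(h)-a(2a-1)\delta$. Also $\la x,v_1\ra=-x_0/a$, because $x\perp v$. Hence $\la x,k_1\ra=-2a\psi(x)$. If $\{y_j\}$ and $\{y^j\}$ are dual bases of $v^{\bot}_{\QQ}$, it follows that
\[
\la f_1,k_1\ra=2a\sum_j\psi(y^j)\otimes\theta(y_j)=2a\varphi,\qquad
\la f_1,f_1\ra=\sum_j\theta(y^j)\theta(y_j)=q_{M_0}^{\vee}.
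\]
Finally, the relative $\Ext$ sheaves of $\cF$ with itself are $\cO_{M_0},T_{M_0},\cO_{M_0}$. So GRR gives $-c_2(M_0)=\ch_2(T_{M_0})=2\la v,f_2\ra-\la f_1,f_1\ra$, that is, $2\la v,f_2\ra=q_{M_0}^{\vee}-c_2(M_0)$. Substituting in~\eqref{eq:delta} finishes the proof.\qed

\section{Proofs of the main results}\label{sec:proofs}
\subsection{Twistor families}
A K\"ahler class $\omega$ on a HK manifold $X$ determines a Ricci-flat metric and a sphere of parallel complex structures $L$. They give the \emph{twistor line} of HK manifolds $X_L$, with K\"ahler classes $\omega_L$. The group $\mathrm{SU}(2)$ of unit quaternions acts on the ring $H^{*}(X;\RR)$ and fixes the Chern classes of $X$. On $H^2$ it rotates the three-space spanned by the $\omega_L$ and fixes its $q$-orthogonal complement.

Call $\omega$ \emph{generic} if $\omega^{\bot}\cap H^{1,1}_{\ZZ}(X)=0$. In that case a non-zero integral class has type $(1,1)$ for at most two $L$, so $\Pic(X_L)=0$ for all but countably many $L$. We use the following results.
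\begin{enumerate}
\item[(T1)] If a unitary connection on a vector bundle over $X$ has curvature of type $(1,1)$ for every $L$, the dimensions of the cohomology groups of the resulting holomorphic bundles on $X_L$ do not depend on $L$ \cite[Cor.~8.1]{VerH}.
\item[(T2)] If $\Pic(X)=0$, the K\"ahler cone of $X$ is a connected component of $\{\alpha\in H^{1,1}_{\RR}(X)\mid q(\alpha)>0\}$ \cite{HuyK}.
\item[(T3)] Two marked HK manifolds with trivial Picard group, in the same connected component of the marked moduli space, are joined by a finite chain of twistor lines in which consecutive lines meet at manifolds with trivial Picard group \cite[Sect.~5]{VerC}; see also \cite[Props.~3.7, 5.4]{HuyB}.
\end{enumerate}

\subsection{Families of projective bundles and twistor families}
\begin{dfn}\label{dfn:adm}
Let $X,M$ be HK manifolds of Types $K3^{[2]}$ and $K3^{[a^2+1]}$, and let $\cP$ be a $\PP^{r-1}$-bundle on $X\times M$, with restrictions $\cP_m$ to $X\times\{m\}$. The triple $(X,M,\cP)$ is \emph{admissible} if:
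\begin{enumerate}
\item[(a)] $\Delta(\cP)=\frac{16a^6}{3}c_2(X)+32a^4(\varphi+c_2(M)-q_M^{\vee})$ for an isometry $\varphi\colon H^2(X;\QQ)\to H^2(M;\QQ)$;
\item[(b)] the $\cP_m$ are pairwise non-isomorphic, $h^0(\gotg(\cP_m))=0$ and $h^1(\gotg(\cP_m))=\dim M$.
\end{enumerate}
A K\"ahler class $\omega$ on $X$ is \emph{good} for the triple if $\varphi(\omega)$ is a K\"ahler class and $\cP$ is $\omega+t\varphi(\omega)$ stable for some $t>0$.
\end{dfn}

Since $\Delta(\cP)$ is a Hodge class, $\varphi$ is automatically a Hodge isometry. The next proof uses the familiar principle behind suitable polarizations of fibred varieties, compare \cite[Sect.~5.3]{HL}.

\begin{prp}\label{prp:start}
The triple $(X_0,M_0,\PP(\cV))$ is admissible, and $\omega_s=\bmu(h)-s\delta$ is good for all small real $s>0$.
\end{prp}

\begin{proof}
Admissibility follows from Propositions~\ref{prp:ext} and~\ref{prp:chern}. Note that $\PP(\cV_F)\cong\PP(\cV_{F'})$ implies $\cV_F\cong\cV_{F'}$, because the two bundles have the same determinant and $\Pic(X_0)$ is torsion-free.

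By~\eqref{eq:kahler} there is $s_0>0$ such that $\omega_s$ and $\varphi(\omega_s)$ are K\"ahler for $0<s\le s_0$. Let $\cA\subset\cV$ be a proper subsheaf, and write $\lambda(\cA)=\lambda'+\lambda''$ with $\lambda'\in H^2(X_0)$ and $\lambda''\in H^2(M_0)$. Restrict $\cA$ to a general slice $X_0\times\{[F]\}$. Lemma~\ref{lmm:fibre} and (S1) give
\[
q(\lambda',\bmu(h))\le-1,\qquad q(\lambda',\omega_{s_0})\le C,
\]
with $C$ independent of $\cA$. Hence, if $s$ is small, $q(\lambda',\omega_s)\le-1/2$ for all $\cA$. Fix such an $s$. By Fujiki's formula on the two factors, the degree of $\lambda(\cA)$ with respect to $\omega_s+t\varphi(\omega_s)$ equals
\[
d_t(\cA)=t\,q(\lambda',\omega_s)+c\,q(\lambda'',\varphi(\omega_s))
\]
up to a positive factor independent of $\cA$, where $c>0$ depends on neither $t$ nor $\cA$. By (S1) on the product, $d_1(\cA)\le C'$ with $C'$ independent of $\cA$. So $d_t(\cA)\le C'-(t-1)/2$ for $t\ge1$, and this is negative for $t\gg0$.
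\end{proof}

\begin{prp}\label{prp:twistor}
Let $(X,M,\cP)$ be admissible and let $\omega$ be good.
\begin{enumerate}
\item Every $\cP_m$ is $\omega$ stable, and $m\mapsto[\cP_m]$ is an isomorphism from $M$ onto a connected component of the moduli space of $\omega$ stable projective bundles.
\item The twistor lines $\{X_L\}$ of $\omega$ and $\{M_L\}$ of $\varphi(\omega)$ can be identified so that, for each $L$, the smooth bundle underlying $\cP$ has a holomorphic structure $\cP_L$ on $X_L\times M_L$ for which $(X_L,M_L,\cP_L)$ is admissible and $\omega_L$ is good. The twistor K\"ahler class of $M_L$ is $\varphi(\omega_L)$.
\item If $\Pic(X)=0$, then $\varphi$ identifies the K\"ahler cones of $X$ and $M$, and every K\"ahler class on $X$ is good.
\end{enumerate}
\end{prp}

\begin{proof}
Let $g_X,g_M$ be the Ricci-flat metrics in the classes $\omega,\varphi(\omega)$. Choose a quaternionic triple $I,J,K$ on $X$, with $I$ the given complex structure. Since $\varphi$ is a Hodge isometry, $\varphi(\omega_J+\sqrt{-1}\,\omega_K)$ spans $H^{2,0}(M)$, and its real and imaginary parts have the same square as $\varphi(\omega)$. So $M$ has a quaternionic triple with K\"ahler classes $\varphi(\omega_I),\varphi(\omega_J),\varphi(\omega_K)$. This identifies the two twistor lines and makes $\varphi$ equivariant for $\mathrm{SU}(2)$. By (a), the class $\Delta(\cP)$ is invariant under the diagonal action of $\mathrm{SU}(2)$.

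The metric $g_X\oplus tg_M$ is hyperk\"ahler for the diagonal quaternionic structure, \emph{whatever the value of $t>0$}. Let $\Omega_L$ be its K\"ahler forms, of classes $\omega_L+t\varphi(\omega_L)$. Choose $t$ so that $\cP$ is $\Omega_I$ stable. Let $\nabla$ be its HE connection, with curvature $\Theta$ in the adjoint representation. We recall Verbitsky's argument \cite[Thm.~2.5]{VerH}. With $N=\dim(X\times M)$, the Chern--Weil formula and the pointwise Hodge--Riemann relations give, for every $L$,
\[
\frac{8\pi^2}{(N-2)!}\int_{X\times M}\Delta(\cP)\,\Omega_L^{N-2}=\|\Theta\|^2-4\|\Theta^{0,2}_L\|^2-\|\Lambda_{\Omega_L}\Theta\|^2.
\]
The left side is independent of $L$, by invariance of $\Delta(\cP)$, and so is $\|\Theta\|^2$. The last two terms vanish for $L=I$, hence for all $L$. Thus $\nabla$ defines a holomorphic structure $\cP_L$ for each $L$, and is a HE connection on it.

The restriction of $\Theta$ to $X\times\{m\}$ also has type $(1,1)$ for all $L$. The K\"ahler form of $X_L$ has type $(2,0)+(0,2)$ for a complex structure anticommuting with $L$, so it is pointwise orthogonal to this restriction. Therefore $\nabla$ restricts to a HE connection $\nabla_m$ on $\cP_{L,m}$, for all $L$ and $m$. By (T1) and (b),
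\[
h^0(\gotg(\cP_{L,m}))=0,\qquad h^1(\gotg(\cP_{L,m}))=\dim M.
\]
In particular $H^0(\gotg(\cP_L))=0$. By (S2), $\cP_L$ is $\Omega_L$ stable and each $\cP_{L,m}$ is $\omega_L$ stable. An isomorphism $\cP_{L,m}\cong\cP_{L,m'}$ carries $\nabla_m$ to $\nabla_{m'}$, by uniqueness in (S2). It is then holomorphic for $I$ too, so $m=m'$. Condition (a) does not change with $L$. This proves (2) and the first assertion of (1).

The classifying map of $\cP$ is holomorphic and injective. By (S4) and (b), near $[\cP_m]$ the moduli space is a closed analytic subspace of a ball of dimension $\dim M$. An injective holomorphic map between manifolds of equal dimension is an open embedding. So near $[\cP_m]$ this subspace is the whole ball, and the classifying map is an open embedding. Its image is closed because $M$ is compact. This proves (1).

If $\Pic(X)=0$ then $\Pic(M)=0$. Since $\varphi(\omega)$ is K\"ahler, (T2) shows that $\varphi$ identifies the K\"ahler cones. Moreover all classes $\lambda(\cA)$ on $X\times M$ vanish, so stability of $\cP$ does not depend on the K\"ahler class. This proves (3).
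\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}
The walls are locally finite in the K\"ahler cone. By Proposition~\ref{prp:chamber}, a small change of $\omega$ does not change the moduli space, so we may assume that $\omega$ is generic. Choose $X'$ on the twistor line of $(X,\omega)$ with $\Pic(X')=0$. Choose also a small irrational $s>0$. Then $\omega_s$ is generic, and it is good by Proposition~\ref{prp:start}. Choose $X_0'$ on the twistor line of $(X_0,\omega_s)$ with $\Pic(X_0')=0$.

By Proposition~\ref{prp:chern} we have $\eta_r(\PP(\cV_F))=[4a^2\gamma_0]$, where $\gamma_0=\bmu(h)+a\delta$. This class has divisibility $1$ and square $8a-2-2a^2$, so it satisfies~\eqref{eq:gamma}. We claim that some parallel transport operator $g\colon H^2(X_0;\ZZ)\to H^2(X;\ZZ)$ satisfies
\begin{equation}\label{eq:transport}
g(\gamma_0)\equiv\gamma\pmod{2aH^2(X;\ZZ)}.
\end{equation}
Indeed, the monodromy group of $X$ is the group $\mathrm{O}^{+}(H^2(X;\ZZ))$ of isometries preserving the orientation of positive three-spaces \cite[Sect.~9]{Mar11}. Let $u,u'$ be the standard basis of a hyperbolic plane in $H^2(X;\ZZ)$. By Eichler's criterion \cite[Prop.~3.3]{GHS}, every class of divisibility $1$ and square $2d$ is in the $\mathrm{O}^{+}$-orbit of $u+du'$. Condition~\eqref{eq:gamma} determines $d$ modulo $2a$. So the classes satisfying it form a single orbit modulo $2a$, and the claim follows.

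Mark $X_0$ and $X$ compatibly with $g$, and join $X_0'$ to $X'$ by (T3). We obtain a chain of twistor lines which starts with that of $(X_0,\omega_s)$, ends with that of $(X,\omega)$, and induces $g$. Consecutive lines meet at manifolds with trivial Picard group. Proposition~\ref{prp:twistor}(2) carries $(X_0,M_0,\PP(\cV))$ along each line, and Proposition~\ref{prp:twistor}(3) lets us pass to the next one. At the end we have an admissible triple $(X,M,\cP)$ for which $\omega$ is good.

By~\eqref{eq:transport} and Definition~\ref{dfn:adm}(a), the bundles $\cP_m$ have invariants $\wa$. Item~(1) of the theorem is now Proposition~\ref{prp:twistor}(1). The bundle $\cP$ is the universal bundle, so Item~(2) is contained in Definition~\ref{dfn:adm}(a).\qed

\subsection{The proof of Theorem~\ref{thm:converse}}
Choose a generic K\"ahler class $\omega_W$ on $W$, lying in $\NS(W)_{\RR}$ if $W$ is projective. As above, (T3) joins the twistor line of $(M_0,\varphi(\omega_s))$ to that of $(W,\omega_W)$, by a chain whose lines meet at manifolds with trivial Picard group. In an admissible triple $\Pic(M)=0$ if and only if $\Pic(X)=0$. So Items~(2) and~(3) of Proposition~\ref{prp:twistor} carry our triple along this chain. We get an admissible triple $(X,W,\cP)$ for which $\omega=\varphi^{-1}(\omega_W)$ is good. The class $\omega$ is generic, so it lies on no wall. Proposition~\ref{prp:twistor}(1) gives the first statement, with $\gamma$ the parallel transport of $\gamma_0$.

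If $W$ is projective, $\omega$ is a K\"ahler class in $\NS(X)_{\RR}$. By Proposition~\ref{prp:chamber} we may replace it by a nearby rational class, and then by an integral multiple of that class, which is ample.\qed

\subsection{The proof of Theorem~\ref{thm:algebraic}}
We follow the deduction in \cite{OG26}. Let $Y$ be a HK manifold of dimension $2n$ with an ample class $H$. Define $D_Y\colon H^2(Y;\QQ)\to H^{4n-2}(Y;\QQ)$ by $\int_YD_Y(\alpha)\beta=q(\alpha,\beta)$. By Fujiki's formula, $D_Y$ is a rational linear combination of the maps $\alpha\mapsto\alpha H^{2n-2}$ and $\alpha\mapsto(\int_Y\alpha H^{2n-1})H^{2n-1}$. So it is induced by an algebraic correspondence.

Let $f$ be the given isometry. Theorem~\ref{thm:converse} gives projective $X_i$ of Type $K3^{[2]}$, bundles $\cP_i$ on $X_i\times W_i$, and Hodge isometries $\varphi_i\in H^2(X_i)\otimes H^2(W_i)$. The class $\varphi_i$ is algebraic, since $32a_i^4\varphi_i$ is $c_2(\gotg(\cP_i))$ minus the pull-backs of its restrictions to two slices. Compose this class with $D_{X_i}$, and its transpose with $D_{W_i}$. We get algebraic correspondences which act as $\varphi_i$ and $\varphi_i^{-1}$ on $H^2$, and as zero in the other degrees. Markman proved that every rational Hodge isometry between projective HK manifolds of Type $K3^{[2]}$ is induced by an algebraic correspondence \cite[Thm.~1.1]{Mar24}. Apply this to $\varphi_2^{-1}f\varphi_1$, and compose with the correspondences for $\varphi_2$ and $\varphi_1^{-1}$. The result is an algebraic cycle of class $f$.\qed

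\begin{thebibliography}{BBMVZ26}

\bibitem[Add16]{Add} N.~Addington, \emph{New derived symmetries of some hyperk\"ahler varieties}, Algebr. Geom. \textbf{3} (2016).

\bibitem[AB01]{AB} B.~Anchouche and I.~Biswas, \emph{Einstein--Hermitian connections on polystable principal bundles over a compact K\"ahler manifold}, Amer. J. Math. \textbf{123} (2001).

\bibitem[BS94]{BaS} S.~Bando and Y.-T.~Siu, \emph{Stable sheaves and Einstein--Hermitian metrics}, Geometry and analysis on complex manifolds, World Scientific, 1994.

\bibitem[BBMVZ26]{BBMVZ} N.~Bignami, L.~Buelli, I.~Mac\'ias Tarr\'io, R.~Vacca and V.~Zuliani, \emph{On moduli spaces of vector bundles on $K3^{[n]}$-type IHS manifolds}, arXiv:2606.23622.

\bibitem[BS07]{BiS} I.~Biswas and G.~Schumacher, \emph{K\"ahler structure on moduli spaces of principal bundles}, Differential Geom. Appl. \textbf{25} (2007).

\bibitem[BKR01]{BKR} T.~Bridgeland, A.~King and M.~Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. \textbf{14} (2001).

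\bibitem[Bus19]{Bus} N.~Buskin, \emph{Every rational Hodge isometry between two $K3$ surfaces is algebraic}, J. Reine Angew. Math. \textbf{755} (2019).

\bibitem[GHS09]{GHS} V.~Gritsenko, K.~Hulek and G.~K.~Sankaran, \emph{Abelianisation of orthogonal groups and the fundamental group of modular varieties}, J. Algebra \textbf{322} (2009).

\bibitem[Huy03]{HuyK} D.~Huybrechts, \emph{The K\"ahler cone of a compact hyperk\"ahler manifold}, Math. Ann. \textbf{326} (2003).

\bibitem[Huy12]{HuyB} D.~Huybrechts, \emph{A global Torelli theorem for hyperk\"ahler manifolds (after M.~Verbitsky)}, Ast\'erisque \textbf{348} (2012).

\bibitem[HL10]{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, second ed., Cambridge University Press, 2010.

\bibitem[HS03]{HS} D.~Huybrechts and S.~Schr\"oer, \emph{The Brauer group of analytic $K3$ surfaces}, Int. Math. Res. Not. (2003), no.~50.

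\bibitem[Kob87]{Kob} S.~Kobayashi, \emph{Differential geometry of complex vector bundles}, Princeton University Press, 1987.

\bibitem[Kru18]{Krug} A.~Krug, \emph{Remarks on the derived McKay correspondence for Hilbert schemes of points and tautological bundles}, Math. Ann. \textbf{371} (2018).

\bibitem[KRZ25]{KRZ} A.~Krug, F.~Reede and Z.~Zhang, \emph{Moduli spaces of generalised tautological bundles on Hilbert schemes}, arXiv:2510.11298.

\bibitem[Mar11]{Mar11} E.~Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, Complex and differential geometry, Springer Proc. Math. \textbf{8}, 2011.

\bibitem[Mar20]{Mar20} E.~Markman, \emph{The Beauville--Bogomolov class as a characteristic class}, J. Algebraic Geom. \textbf{29} (2020).

\bibitem[Mar24]{Mar24} E.~Markman, \emph{Rational Hodge isometries of hyper-K\"ahler varieties of $K3^{[n]}$ type are algebraic}, Compos. Math. \textbf{160} (2024).

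\bibitem[OG97]{OG97} K.~G.~O'Grady, \emph{The weight-two Hodge structure of moduli spaces of sheaves on a $K3$ surface}, J. Algebraic Geom. \textbf{6} (1997).

\bibitem[OG22]{OG22} K.~G.~O'Grady, \emph{Modular sheaves on hyperk\"ahler varieties}, Algebr. Geom. \textbf{9} (2022).

\bibitem[OG24]{OG24} K.~G.~O'Grady, \emph{Modular sheaves with many moduli}, arXiv:2407.18101.

\bibitem[OG26]{OG26} K.~G.~O'Grady, \emph{HK manifolds of Type $K3^{[a^2+1]}$ as moduli spaces of projective bundles on HK manifolds of Type $K3^{[2]}$}, arXiv:2606.03775.

\bibitem[Ree22]{Ree} F.~Reede, \emph{Stability and certain $\PP^n$-functors}, arXiv:2206.04578.

\bibitem[RZ19]{RZ} F.~Reede and Z.~Zhang, \emph{Examples of smooth components of moduli spaces of stable sheaves}, arXiv:1908.00368.

\bibitem[Sta16]{Sta} D.~Stapleton, \emph{Geometry and stability of tautological bundles on Hilbert schemes of points}, Algebra Number Theory \textbf{10} (2016).

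\bibitem[Ver96a]{VerC} M.~Verbitsky, \emph{Cohomology of compact hyperk\"ahler manifolds and its applications}, Geom. Funct. Anal. \textbf{6} (1996).

\bibitem[Ver96b]{VerH} M.~Verbitsky, \emph{Hyperholomorphic bundles over a hyperk\"ahler manifold}, J. Algebraic Geom. \textbf{5} (1996).

\bibitem[Yos99]{Yos99} K.~Yoshioka, \emph{Irreducibility of moduli spaces of vector bundles on $K3$ surfaces}, arXiv:math/9907001.

\bibitem[Yos01]{Yos01} K.~Yoshioka, \emph{Moduli spaces of stable sheaves on abelian surfaces}, Math. Ann. \textbf{321} (2001).

\end{thebibliography}
\end{document}
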